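# Symmetry Breaking, Crossover Scaling and Global Dynamics in a Thin Convection Loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Boussinesq convection in a square loop of small width $\delta$, heated from below. Tomboulides and Yakhot found numerically that a large-scale circulation appears at a critical Rayleigh number, and that its speed and excess heat flux then grow with unexplained exponents 0.45 and 0.9. We prove the laws behind these numbers for the full two-dimensional equations. The threshold is $Ra_{cr}\simeq288\,\delta^{-2}$. On any bounded range of $r=Ra/Ra_{cr}-1$, for small $\delta$, every solution tends to a steady state. Above threshold there are exactly three such states and the global attractor is an arc. The excess Nusselt number follows an explicit function that passes from $5r$ to $3r$. Its mean exponent on $0.1\le r\le10$ is 0.907, so the anomaly is a crossover. We also find the Landau constants, and show that in a range where $r\to\infty$ the largest Nusselt number of any solution is asymptotic to $Ra\,\delta^2/96$.

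## 1. Introduction

A closed loop heated from below is one of the simplest systems in which convection selects a direction of circulation. It is therefore a natural model for the "wind" of turbulent Bénard convection (Castaing *et al.* 1989). Keller (1966) and Welander (1967) explained the circulation by balancing buoyancy against wall friction in one-dimensional models.

Tomboulides & Yakhot (1999), hereafter TY, simulated the Boussinesq equations in thin square and circular loops. For $0.1<r<10$ they found

$$\dot m\propto r^{0.45},\qquad Nu-1\propto r^{0.9},$$

where $\dot m$ is the mass flux. They also found that the Landau equation fits the transients far from onset. They left the origin of the exponents open.

Other theory has concerned reduced models. These include the Lorenz-type equations of Yorke, Yorke & Mallet-Paret (1987) and the one-dimensional loop with axial diffusion of Rodríguez-Bernal & Van Vleck (1998). Burroughs, Coutsias & Romero (2005) proved global stability up to onset for a slender-torus model. Moore & Huang (2024) and Zhang, Moore & Huang (2024) derived Fourier truncations for an annulus and compared them with simulations. We know of no explanation of the TY exponents, and of no determination of the global dynamics of the untruncated equations in a loop above onset.

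The mechanism is simple. A stream of mean speed $U$ produces in each vertical leg the exponential temperature profile already noted by TY. The net buoyancy of the two legs is then the Langevin function $\mathcal L(X)=\coth X-1/X$ of $X=U/2$. Balancing it against Poiseuille friction gives

$$X=3(1+r)\,\mathcal L(X),\qquad n(r):=X\coth X-1=\frac{X^2}{3(1+r)},\tag{1}$$

where $X=X(r)$ is the positive root. We prove that $n(r)$ governs both the heat flux and the squared velocity in the square loop, with a relative error that is uniform down to onset (Theorems 1 and 2). We then find the Landau constants and the entire attractor (Theorems 3 and 4), and a sharp heat transport law at higher $Ra$ (Theorem 5). All numerical values below are either evaluations of explicit formulas or quotations from TY.

## 2. Formulation

Let $\Omega=(0,1)^2\setminus[\delta,1-\delta]^2$ with $\delta\le1/8$. TY's cases I and II have $\delta=0.1$ and $0.05$, with $Pr=1$. In thermal diffusion units,

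$$Pr^{-1}(u_t+u\cdot\nabla u)+\nabla p=\Delta u+Ra\,Te_y,\qquad\nabla\cdot u=0,\qquad T_t+u\cdot\nabla T=\Delta T .$$

All walls are no-slip. The plates $y=0$ and $y=1$ are held at $T=1$ and $T=0$, and the other walls are insulated. Put

$$R=Ra\,\delta^2,\quad\epsilon=\frac{\delta^2}{Pr},\quad(f,g)=\frac1\delta\int_\Omega fg,\quad\|f\|_p^p=\frac1\delta\int_\Omega|f|^p,\quad a(u,z)=\delta^2(\nabla u,\nabla z),$$

with $\|\cdot\|=\|\cdot\|_2$ and $\|u\|_a^2=a(u,u)$. Let $\mathcal V$ be the solenoidal fields in $H^1_0$, and $\mathcal H$ the $H^1$ functions vanishing on the plates. Then $\theta=T-(1-y)\in\mathcal H$, and

$$\epsilon(u_t+u\cdot\nabla u,z)+a(u,z)=R(T,z_2)\qquad(z\in\mathcal V),\tag{2}$$

$$(T_t+u\cdot\nabla T,\zeta)+(\nabla T,\nabla\zeta)=0\qquad(\zeta\in\mathcal H).\tag{3}$$

We use the standard two-dimensional theory (Foias, Manley & Temam 1987; Temam 1997), in a form that needs only energy estimates and so applies in this Lipschitz domain. The equations define a dissipative semiflow on $L^2$. For $t>0$ it is smooth in the data and compact, with compact derivative. Its global attractor is the union of the *complete* solutions, those bounded on all of $\mathbb R$. These satisfy $0\le T\le1$, because the parts of $T$ outside $[0,1]$ decay exponentially.

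The *legs* are the full-height rectangles $x<\delta$ (sign $+$) and $x>1-\delta$ (sign $-$). The rest of $\Omega$ consists of two horizontal *arms*. On a leg, $\bar f_\pm(y)$ is the horizontal average of $f$. On an arm, $\bar f$ is the value of $f$ on the adjacent plate. Primes denote $y$-derivatives.

For $y\in I=(\delta,1-\delta)$, the mean vertical velocities in the legs are constants $\pm U(u)$. In TY's free-fall units the mean speed is $\bar v=|U|(Pr\,Ra)^{-1/2}$, and $\dot m=\delta\bar v$. The net buoyancy is

$$B(f)=\int_0^1(\bar f_+-\bar f_-)\,dy .$$

Reflection in $x=\frac12$ maps solutions to solutions and reverses $U$ and $B$.

Let $\sigma(y)$ be continuous, equal to 1 below $I$, equal to 0 above $I$, and linear on $I$. Taking $\zeta=T-\sigma$, as in the background method of Doering & Constantin (1996), gives

$$\frac12\frac d{dt}\|T-\sigma\|^2+\|\nabla T\|^2=\frac1{|I|}\sum_\pm\int_I\big(\overline{u_2T}-\bar T'\big)_\pm\,dy.\tag{4}$$

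We define $Nu$ as the upper long-time average of $\frac12\|\nabla T\|^2$. By (4) this is the heat flux divided by $2\delta$, its leading conductive value.

To describe the circulation, let $h(s)=3s^2-2s^3$ for $0\le s\le1$ and $h=1$ for $s\ge1$. Set

$$\Psi=h\Big(\frac x\delta\Big)h\Big(\frac{1-x}\delta\Big)h\Big(\frac y\delta\Big)h\Big(\frac{1-y}\delta\Big),\qquad W=\delta(-\Psi_y,\Psi_x).$$

Then $W\in\mathcal V$, $U(W)=1$ and $|W|+\delta|\nabla W|\le C$. Outside the four corner squares, $W$ is plane Poiseuille flow. We always write $u=UW+v$ with $U(v)=0$.

**Lemma 1.** *Let $u,w,z\in\mathcal V$ and $\zeta\in\mathcal H$, and let $f$ lie in $\mathcal H$ or in $1-y+\mathcal H$. With absolute constants:*

(a) $|U|\le C\|u\|$, $\ \|u\|\le C\|u\|_a$, $\ 48(1-2\delta)U^2\le\|u\|_a^2$, *and* $\|u\|_4^2\le C\delta^{-1/2}\|u\|\|u\|_a$.

(b) $\|\zeta\|\le C\|\nabla\zeta\|$ *and* $\|f-\bar f\|\le\delta\|\nabla f\|$. *Hence* $\overline{u_2f}=\pm U\bar f+g$ *on $I$, with* $\|g\|_{L^1(I)}\le\delta\|u\|\|\nabla f\|$.

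(c) $\epsilon|(u\cdot\nabla w,z)|\le C\delta^{1/2}Pr^{-1}\|u\|_a\|w\|_a\|z\|_a$ *and* $|(u\cdot\nabla f,\zeta)|\le C\|u\|_a\|\nabla f\|\|\nabla\zeta\|$.

(d) $a(W,W)=48+O(\delta)$ *and* $|a(W,v)|\le C\delta^{1/2}\|v\|_a$.

(e) $|(f,u_2)-UB(f)|\le C\delta\|\nabla f\|\|u\|_a$.

*Proof.* Parts (a) and (b) follow from the Cauchy–Schwarz, Poincaré and Ladyzhenskaya inequalities. For the constant 48, the parabolic profile minimizes dissipation at given flux. It contributes $U^2\int_0^1h''^2=12U^2$ per unit length of straight channel.

The first bound in (c) follows from (a). For the second, cover each leg and arm by squares of side $\delta$, with overlap at most two. On each square, $\zeta-\bar\zeta$ has zero mean or vanishes on a side. The Sobolev–Poincaré inequality then gives $\|\zeta-\bar\zeta\|_4\le C\delta^{3/4}\|\nabla\zeta\|$. Also $\|\bar\zeta\|_\infty\le\|\nabla\zeta\|$ and $\|u\|_4\le C\delta^{-1/4}\|u\|_a$. Split $\zeta=\bar\zeta+(\zeta-\bar\zeta)$ and apply Hölder's inequality.

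In (d), the straight sections contribute nothing to $a(W,v)$. Indeed, $W$ has constant second derivative across each section and $v$ has zero flux. The corners have area $4\delta^2$, which gives both error terms.

For (e), $v$ has a stream function $\psi$ vanishing on both walls, so $\|\psi\|\le C\delta\|v\|$ and $(f,v_2)=-(f_x,\psi)$. The component $W_2$ is supported in the legs and has mean $\pm1$ for $y\in I$. Hence $(f,W_2)=B(f)+O(\delta\|\nabla f\|)$. ∎

In §§3–6 we fix arbitrary $Pr_0>0$ and $R_1>288$, and assume

$$Pr\ge Pr_0,\qquad0\le R\le R_1,\qquad\delta\le\delta_0(Pr_0,R_1).$$

Constants in those sections depend only on $Pr_0$ and $R_1$.

## 3. First transition

TY describe a first transition from rest to a pattern of corner vortices. This transition has no threshold. Zhang *et al.* (2024) made the corresponding observation for an annulus.

**Proposition 1.** *For $Ra>0$, no steady state has $u=0$. Every steady state satisfies $\|u\|_a+\|\nabla T\|\le C$ and $\|v\|_a\le C\delta^{1/2}$.*

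*Proof.* If $u=0$, the buoyancy is a gradient, so $T_x=0$. As $T$ is also harmonic, $\nabla T$ is constant. The insulated horizontal inner walls force $\nabla T=0$, contradicting the plate temperatures.

Taking $z=u$ in (2) gives $\|u\|_a\le CR$. Then (4) bounds $\|\nabla T\|$. Finally, take $z=v$ and use Lemma 1(c)–(e). ∎

## 4. Second transition

**Theorem 1.** *There is a threshold*

$$Ra_{cr}=288\,\delta^{-2}\big(1+O(\delta^{1/2})\big)$$

*with the following properties. For $Ra\le Ra_{cr}$ there is exactly one steady state $S_0$, which is mirror symmetric and has $U=0$. For $Ra>Ra_{cr}$ there are exactly three: $S_0$ and two mirror images $S_\pm$ with $\pm U>0$. The pair $S_\pm$ leaves $S_0$ in a supercritical pitchfork.*

The leading term gives 28,800 and 115,200 for cases I and II. TY measured 28,289 and 114,648.

*Proof.* **Step 1: reduction to one equation.** Choose a constant $U_1>R_1/24$ exceeding $|U|$ for all steady states. Let $(U,R)$ be complex and within a small fixed distance $\eta$ of $[-U_1,U_1]\times[0,R_1]$. Let $u=UW+v$, with $v$ complex and $\|v\|_a\le\eta$.

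Only $\operatorname{Im}u$ contributes to $\operatorname{Re}(u\cdot\nabla\zeta,\zeta^*)$. By Lemma 1(c), the steady form of (3) is therefore coercive. Its solution $T[u]$ is holomorphic in $u$, and is uniformly bounded and Lipschitz in the norm $\|\nabla\cdot\|$.

For test fields with $U(z)=0$, equation (2) reads

$$a(v,z)=-Ua(W,z)-\epsilon(u\cdot\nabla u,z)+R(T[u],z_2).$$

By Lemma 1(c)–(e), the functional on the right has norm $O(\delta^{1/2})$ and Lipschitz constant $O(\delta^{1/2})$ in $v$. There is thus a unique solution $v(U,R)=O(\delta^{1/2})$. It is holomorphic, and real for real parameters. By Proposition 1, steady states correspond exactly to the real zeros of

$$G(U,R)=a(u,W)+\epsilon(u\cdot\nabla u,W)-R(T,W_2).$$

Mirror symmetry makes $G$ odd in $U$. Its zero at $U=0$ is the symmetric state $S_0$.

**Step 2: the temperature in the legs.** Test (3) with functions of $y$ supported in one leg. This shows that $F_\pm=(\overline{u_2T}-\bar T')_\pm$ is constant on $I$. By Lemma 1(b),

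$$\pm U\bar T_\pm-\bar T_\pm'=F_\pm-g_\pm,\qquad\|g_\pm\|_{L^1}=O(\delta).$$

By Cauchy–Schwarz, $\bar T_\pm$ is within $O(\delta^{1/2})$ of its plate values outside $I$. Since $\int_Ie^{\mp Uy}dy$ stays away from zero, variation of constants gives, uniformly in $y$,

$$\bar T_\pm=\Theta^{\pm U}+O(\delta^{1/2}),\qquad\Theta^U(y)=\frac{e^U-e^{Uy}}{e^U-1},\qquad F_\pm=\frac{\pm U}{1-e^{\mp U}}+O(\delta^{1/2}).\tag{5}$$

Now $\int_0^1(\Theta^U-\Theta^{-U})\,dy=\mathcal L(U/2)$. Therefore

$$G=48U-R\,\mathcal L(U/2)+O(\delta^{1/2}),\qquad N:=\tfrac12(F_++F_-)=\tfrac U2\coth\tfrac U2+O(\delta^{1/2}).\tag{6}$$

At a steady state, $N=Nu$ by (4).

**Step 3: counting zeros.** The even functions $N$ and $\Gamma=G/(48U)$ are holomorphic in $s=U^2/4$ and $R$. By (6),

$$\Gamma(s,R)=1-\frac R{96}\,\ell(s)+O(\delta^{1/2}),\qquad\ell(s)=\frac{\mathcal L(\sqrt s)}{\sqrt s}=\sum_{k\ge1}\frac2{s+k^2\pi^2}.\tag{7}$$

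By Cauchy's estimates, (6) and (7) may be differentiated any fixed number of times on the real parameter range.

We have $\ell(0)=1/3$ and $\ell'<0$. Hence $\Gamma>0$ if $R\le200$ or $s=U_1^2/4$. For $R\ge200$, both $\partial_s\Gamma$ and $-\partial_R\Gamma$ are bounded below by a positive constant. Thus $\Gamma(0,\cdot)$ has a single zero $R_{cr}=288+O(\delta^{1/2})$. There is no positive root $s$ for $R\le R_{cr}$, and exactly one for $R>R_{cr}$. That root leaves zero with positive slope. ∎

## 5. Scaling of Nu with Ra

Let $Nu_{cr}$ be the Nusselt number at threshold, and put $\chi(r)=d\log n/d\log r$.

**Theorem 2.** *We have $Nu_{cr}=1+O(\delta^{1/2})$. On $S_\pm$, uniformly for all $r>0$ with $R\le R_1$,*

$$Nu-Nu_{cr}=n(r)\big(1+O(\delta^{1/2})\big),\qquad\bar v^2=\frac{12\,n(r)}{Pr\,Ra_{cr}}\big(1+O(\delta^{1/2})\big),$$

$$\frac{d\log(Nu-Nu_{cr})}{d\log r}=\chi(r)+O(\delta^{1/2}),\qquad\frac{d\log\dot m}{d\log r}=\frac{\chi(r)}2+O(\delta^{1/2}).$$

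*Moreover, $n(r)/r$ decreases strictly from 5 to 3 on $(0,\infty)$, and*

$$\chi(r)<1,\qquad\int_0^\infty\big(1-\chi(r)\big)\frac{dr}r=\log\frac53.\tag{8}$$

*Proof.* Put $R=R_{cr}(1+r)$ in (6) and (7). By the implicit function theorem, $s$ and $Nu-Nu_{cr}$ differ from $X(r)^2$ and $n(r)$ by $O(\delta^{1/2})$ in $C^2$. All four functions vanish at $r=0$. After division by $r$, the differences are therefore $O(\delta^{1/2})$ in $C^1$. Since $\bar v^2=4s/(Pr\,Ra_{cr}(1+r))$, the four formulas follow once $n/r$ is bounded below.

From (1), $3r/n=(X^2-3n)/n^2$. Multiply the numerator and denominator by $\sinh^2X$ and expand:

$$\frac{3r}n=\frac{X^2\sinh^2X-3X\sinh X\cosh X+3\sinh^2X}{(X\cosh X-\sinh X)^2}=\frac{\sum_{k\ge3}(2k-3)(k-2)(2X)^{2k}/(2k)!}{\sum_{k\ge3}(2k-1)(k-2)(2X)^{2k}/(2k)!}.$$

This is a weighted mean of the increasing sequence $(2k-3)/(2k-1)$. Its derivative in $\log X$ is the covariance of that sequence with $2k$, which is positive. Its limits as $X\to0$ and $X\to\infty$ are $3/5$ and 1. Finally, $X(r)$ increases from 0 to $\infty$ because $\ell$ decreases to zero. This proves the monotonicity and (8). ∎

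The bounds $3r<n<5r$ are a case of the Turán inequality for modified Bessel functions (Thiruvenkatachar & Nanjundiah 1951).

Theorem 2 accounts for the anomaly. Equation (1) gives $n(0.1)=0.4744$ and $n(10)=30.97$. The mean exponents over TY's range are thus

$$\frac{\log(30.97/0.4744)}{\log100}=0.907\ \text{ for }Nu-Nu_{cr},\qquad0.454\ \text{ for }\dot m.$$

By (8), a mean exponent of 0.9 or less can persist for at most $10\log_{10}(5/3)\approx2.2$ decades of $r$ in the limit law. TY observed it over two.

## 6. Amplitude equation

### 6.1 The Landau constants

TY fitted the kinetic energy to $dA^2/dt=\gamma A^2-\alpha A^4$ in free-fall units. Accordingly, let $\gamma$ be twice the growth rate of the instability of $S_0$. Let $\alpha=\gamma/A^2$, where $A^2$ is the kinetic energy per unit area of the difference between the velocities of $S_+$ and $S_0$. Define $\lambda(r)>0$ by

$$12(1+r)\,q(\lambda)=1,\qquad q(\lambda)=\frac1\lambda\Big(1-\frac{\tanh(\sqrt\lambda/2)}{\sqrt\lambda/2}\Big)=\sum_{k\text{ odd}}\frac8{k^2\pi^2(\lambda+k^2\pi^2)}.$$

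Since $q(0)=1/12$ and $q'(0)=-1/120$, we have $\lambda\sim10r$ at onset.

**Theorem 3.** *For $r>0$, the linearization at $S_0$ has a real eigenvalue $\lambda(r)(1+O(\delta^{1/2}))$. With the same uniform relative error,*

$$\gamma\simeq\frac{2\lambda(r)}{\sqrt{Pr\,Ra}},\qquad\alpha\simeq\frac59\sqrt{Pr\,Ra_{cr}}\;\omega(r),\qquad\omega(r)=\frac{\lambda(r)}{2n(r)\sqrt{1+r}} .$$

Theorem 4 will show that this is the only unstable eigenvalue.

*Proof.* Write $S_0=(u_0,T_0)$. Then $\|u_0\|_a=O(\delta^{1/2})$, and $\bar T_{0,\pm}=1-y+O(\delta^{1/2})$ by (5). Seek an eigenfunction $(w,\varphi)$ with $w=W+v$. For $(\lambda,R)$ in a small complex neighbourhood of $[0,R_1]^2$, the equation

$$\lambda\varphi+u_0\cdot\nabla\varphi+w\cdot\nabla T_0=\Delta\varphi$$

is coercive. The additional momentum term $\epsilon\lambda(w,z)$ is $O(\delta^2)$. So $v=O(\delta^{1/2})$ is eliminated as in Step 1, leaving one holomorphic equation $\mathcal D(\lambda,R)=0$.

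Averaging across the legs gives $\lambda\bar\varphi_\pm-\bar\varphi_\pm''=\pm1+g_\pm'$ on $I$. Both $\|g_\pm\|_{L^1}$ and the end values of $\bar\varphi_\pm$ are $O(\delta^{1/2})$. The Dirichlet Green function has bounded derivative, so $B(\varphi)=2q(\lambda)+O(\delta^{1/2})$. Hence

$$\mathcal D=48-2Rq(\lambda)+O(\delta^{1/2}).$$

Differentiating Step 1 in $U$ gives $\mathcal D(0,R)=\partial_UG(0,R)$, which vanishes at $R_{cr}$. Since $q'<0$, there is a real root that vanishes at $r=0$ and is $O(\delta^{1/2})$-close to $\lambda(r)$ in $C^1$. Division by $r$ gives the relative error.

Cauchy's estimate gives $\|v(U,R)-v(0,R)\|_a\le C\delta^{1/2}|U|$. The mean of $|W|^2$ over $\Omega$ is $6/5+O(\delta)$. Thus $A^2=\frac35\bar v^2(1+O(\delta^{1/2}))$, and Theorem 2 gives $\alpha$. ∎

The limit functions take the following values.

| $r$ | 0.01 | 0.1 | 1 | 10 |
|---|---|---|---|---|
| $n$ | 0.0497 | 0.474 | 3.73 | 31.0 |
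| $\chi$ | 0.99 | 0.95 | 0.86 | 0.97 |
| $\lambda$ | 0.100 | 1.00 | 10.1 | 106 |
| $\omega$ | 1.00 | 1.01 | 0.96 | 0.52 |

Thus $\alpha$ hardly changes up to $r=1$ and has fallen by about half at $r=10$. TY report a plateau up to $r=1$, followed by a decrease, in case II. With their thresholds, the plateau values are 93 and 188. They report about 100 and 190. This comparison assumes that their energy is normalized by area.

### 6.2 The attractor is one-dimensional

**Theorem 4.** *For $Ra\le Ra_{cr}$, the global attractor is the single stable state $S_0$. For $Ra>Ra_{cr}$, it is an arc consisting of $S_0$, $S_\pm$ and exactly two orbits, running from $S_0$ to $S_+$ and to $S_-$. The states $S_\pm$ are asymptotically stable, and $S_0$ has exactly one unstable eigenvalue. In both cases every solution converges to a steady state.*

The proof compares the flow with a one-dimensional limit, in the spirit of Hale & Raugel (1992). Write $(w,\varphi)=(u-\tilde u,T-\tilde T)$ for the difference of two complete solutions.

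**Lemma 2.** *Complete solutions satisfy*

$$\|u\|\le C,\qquad\int_{t'}^t\|u\|_a^2\le C(\epsilon+t-t'),\qquad\frac d{dt}\|\theta\|^2+\|\nabla\theta\|^2\le C.$$

*Differences satisfy $\frac d{dt}\|\varphi\|^2+\|\nabla\varphi\|^2\le\|w\|^2$. If $\mu\in\{0,1\}$ and $\|\varphi(t)\|\le Me^{-\mu t}$ for $t\le t_0$, then for those $t$*

$$\|w(t)\|^2+\int_{t-1}^t\big(\|w\|_a^2+\|\nabla\varphi\|^2\big)\le CM^2e^{-2\mu t}.$$

*Proof.* Taking $z=u$ gives $\epsilon\frac d{dt}\|u\|^2+\|u\|_a^2\le C$, which yields the first two bounds. The temperature inequalities follow by testing with $\theta$ and $\varphi$. For $\varphi$, use $-(w\cdot\nabla\tilde T,\varphi)=(\tilde T,w\cdot\nabla\varphi)$ and $0\le\tilde T\le1$.

By Lemma 1(a),

$$\epsilon\frac d{dt}\|w\|^2+\|w\|_a^2\le C\|\varphi\|^2+C\delta\|\tilde u\|_a^2\|w\|^2 .$$

For small $\delta$, Gronwall's inequality and the bound on $\int\|\tilde u\|_a^2$ give

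$$\|w(t)\|^2\le\frac C\epsilon\int_{-\infty}^te^{-c(t-t')/\epsilon}\|\varphi(t')\|^2dt'.$$

This bounds $\|w(t)\|$. Integrating the two differential inequalities gives the rest. ∎

Fix $R_0\in[0,R_1]$. The limit system is

$$\partial_t\Theta_\pm\pm U\Theta_\pm'=\Theta_\pm'',\qquad\Theta_\pm(0)=1,\quad\Theta_\pm(1)=0,\qquad48U=R_0B(\Theta).\tag{9}$$

We regard $\Theta$ as a function on $\Omega$, equal to the plate values on the arms. By (7), the equilibria are $e=0$, with $U_e=0$, and, when $R_0>288$, a pair $e=\pm$. Their profiles are $\Theta^{\pm U_e}$. Let $d_e(t)$ be the $\|\cdot\|$-distance of the temperature from equilibrium $e$.

**Lemma 3.** *Let $\delta_j\to0$ and $R_j\to R_0$.*

(a) *Any sequence of complete solutions has a subsequence converging to a complete solution of (9). Here $\|T_j-\Theta\|\to0$ locally uniformly in $t$, and $U_j\rightharpoonup U$.*

(b) *Suppose two such sequences converge to the same equilibrium on $J=(-\infty,0]$ or $J=\mathbb R$. Suppose their differences, divided by constants $M_j>0$, satisfy $\|\varphi_j(t)\|\le e^{-\mu t}$ on half-lines exhausting $J$. Then a subsequence of $\varphi_j$ converges in the same sense to a solution $\phi$ of the linearization of (9).*

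*Proof.* We prove (b). Part (a) is the same argument with $\theta_j$ in place of $\varphi_j$.

Divide $w_j$ by $M_j$ too. Test the temperature equation in one leg with $\zeta\in C_c^\infty(0,1)$. Lemmas 1(b) and 2 give

$$\frac d{dt}\int\bar\varphi_j\zeta=\int\Big(\pm U(u_j)\bar\varphi_j\pm U(w_j)\overline{\tilde T}_j-\bar\varphi_j'\Big)\zeta'+O(\delta_j),$$

with the error in $L^2_{loc}(dt)$. The averages $\bar\varphi_j$ are therefore equicontinuous in the weak topology of $L^2(0,1)$. They are also bounded in $L^2_{loc}H^1_0$. A subsequence converges weakly, locally uniformly in time, and strongly in $L^2_{loc}L^2$. Taking weak limits of $U(u_j)$ and $U(w_j)$, we can pass to the limit in the equation. The limit $\phi$ is continuous in time with values in $L^2$.

Next test the momentum difference with $W$. The term $\epsilon\frac d{dt}(w_j,W)$ tends to zero in distributions. The inertial terms are $O(\delta_j^{1/2})$ in $L^1_{loc}$. Lemma 1(d),(e) then gives $48U(w_j)\rightharpoonup R_0B(\phi)$.

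Finally, $\|\varphi_j\|^2\to\|\phi\|^2$ in $L^1_{loc}$ by Lemma 1(b), and locally $\frac d{dt}\|\varphi_j\|^2\le C$. Averaging over a short preceding interval gives $\limsup\|\varphi_j(t_j)\|\le\|\phi(t)\|$ whenever $t_j\to t$. Together with weak convergence, this gives locally uniform convergence in norm. ∎

**Lemma 4.** *For $R_0\le288$, the only complete solution of (9) is $e=0$. For $R_0>288$, every nonconstant complete solution runs from $e=0$ to $e=\pm$. In that case, for each $\eta>0$ there is $\tau$ such that complete solutions with $d_0(0)\ge\eta$ satisfy $\min(d_+,d_-)\le\eta/2$ for all $t\ge\tau$.*

*Proof.* The functions $\Theta_+(y)$ and $1-\Theta_-(1-y)$ solve the same linear equation with the same boundary values. Their difference decays at rate at least $\pi^2$ and is bounded on $\mathbb R$, so it vanishes.

By parabolic regularity, complete solutions are smooth, and their values form a compact set in $C^2[0,1]$. Put $\rho=-\Theta_+'$, which has integral 1. It satisfies $\rho_t=\rho''-U\rho'$ and is positive at the ends by Hopf's lemma. Its negative part decays exponentially and hence vanishes. The strong maximum principle gives $\rho>0$.

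With $K=R_0/24$, system (9) becomes

$$\rho_t=(\rho'-U\rho)',\qquad(\rho'-U\rho)|_{y=0,1}=0,\qquad U=Km,\quad m=\int_0^1(y-\tfrac12)\rho\,dy .$$

This is a mean-field Fokker–Planck equation of Curie–Weiss type. It has the usual free energy (Shiino 1987):

$$\mathcal F=\int\rho\log\rho-\frac K2m^2,\qquad\frac{d\mathcal F}{dt}=-\int\frac{(\rho'-U\rho)^2}\rho .$$

By LaSalle's principle, a nonconstant complete solution connects two equilibria, with $\mathcal F$ strictly decreasing.

Along the family $\rho\propto e^{Uy}$ we have $m(U)=\frac12\mathcal L(U/2)$ and $d\mathcal F/dU=(U-Km)\,dm/dU$. The latter is negative between 0 and the positive equilibrium. So $\mathcal F(\pm)<\mathcal F(0)$, which fixes the possible connections.

On the compact set $\{d_0\ge\eta\}$, the free energy decreases in time to the constant $\mathcal F(\pm)$. By Dini's theorem it does so uniformly. This minimum is attained only at $e=\pm$, which gives $\tau$. ∎

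The next lemma passes from closeness of solutions to exact statements at positive $\delta$.

**Lemma 5.** *For each equilibrium $e$ there are $\eta,C>0$ with the following property. Let $\delta\le\eta$ and $|R-R_0|\le\eta$, and let two complete solutions satisfy $d_e\le\eta$ for all $t\le0$.*

(i) *If $e=\pm$, or if $e=0$ and $R_0<288$, the solutions coincide.*

(ii) *If $e=0$ and $R_0\ge288$, then $\sup_{t\le0}e^t\|\varphi(t)\|\le C|B(\varphi(0))|$. In particular, they coincide if they have the same $B$ at $t=0$.*

*Proof.* Take $\mu=0$ in (i) and $\mu=1$ in (ii). Consider a solution of the linearization of (9) with $\|\phi\|\le e^{-\mu t}$ for $t\le0$. As in Lemma 4, $\phi_+(y)=-\phi_-(1-y)$, because $\mu<\pi^2$. Their common value $\phi$ solves

$$\phi_t=\phi''-U_e\phi'+K\rho_e\int_0^1\phi .$$

This Dirichlet operator is self-adjoint in $L^2(\rho_e^{-1}dy)$, with quadratic form $-\int\phi'^2/\rho_e+K(\int\phi)^2$. It is a rank-one perturbation of an operator with spectrum in $(-\infty,-\pi^2]$. Hence at most one eigenvalue exceeds $-\pi^2$, and the corresponding eigenfunction has nonzero integral.

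Let $y_e$ be the mean of the density $\rho_e$. Its variance is $(dm/dU)(U_e)$, so

$$\Big(\int\phi\Big)^2=\Big(\int(y-y_e)\phi'\Big)^2\le\frac{dm}{dU}(U_e)\int\frac{\phi'^2}{\rho_e}.$$

Equality holds for $\phi'=(y-y_e)\rho_e$. The top eigenvalue $\lambda_e$ therefore has the sign of $K\,dm/dU-1$. At $e=0$ this quantity is $R_0/288-1$. At $e=\pm$ it is negative, since $m(U)/U$ decreases strictly in $|U|$. Thus $\phi=0$ in case (i). In case (ii), $\phi$ is a multiple of $e^{\lambda_et}$ times the top eigenfunction, with $\lambda_e\ge0$.

Suppose now that the lemma fails along a sequence $\eta_j\to0$. By Lemma 2, $M_j=\sup_{t\le0}e^{\mu t}\|\varphi_j(t)\|$ is positive. In case (ii) we may assume $B(\varphi_j(0))/M_j\to0$. Choose times $t_j\le0$ at which at least half the supremum is attained.

If $t_j$ has a bounded subsequence, Lemma 3(b) gives a nonzero $\phi$ on $t\le0$ with $\|\phi\|\le e^{-\mu t}$. In case (ii) it also has $B(\phi(0))=0$. If $t_j\to-\infty$, translate by $t_j$ and renormalize. This gives a nonzero $\phi$ with $\|\phi\|\le e^{-\mu t}$ on all of $\mathbb R$. Both outcomes contradict the description of $\phi$ above. ∎

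*Proof of Theorem 4.* By compactness of $[0,R_1]$, it suffices to treat small $\delta$ and $R$ near each fixed $R_0$. Take $\eta$ as in Lemma 5, small enough that the $2\eta$-balls about the limit equilibria are disjoint.

We need two preliminary facts. First, suppose $R_0\ge288$, and call a complete solution *central up to $t_0$* if $d_0\le\eta$ for $t\le t_0$. By Lemma 5(ii), central solutions that take a common value of $B$ are time translates of each other.

It follows that $B$ is strictly monotone along a nonconstant central solution. Otherwise $B$ would take equal values at arbitrarily close times, and the solution would have arbitrarily small periods. The backward limit set lies in one level set of $B$, so it is a single steady state. The same holds for the forward limit set if $t_0=\infty$.

Second, we use the unstable manifold theorem (see Chen, Hale & Tan 1997). A fixed point of a $C^1$ map with compact derivative has a manifold of points whose backward orbits converge to it. Its dimension is the number of eigenvalues outside the unit circle. For $R>R_{cr}$, Theorem 3 thus gives a nonconstant complete solution leaving $S_0$. Its mirror image leaves $S_0$ with the opposite sign of $B$.

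*Case $R_0<288$.* By Lemmas 3 and 4, all complete solutions have $d_0\le\eta$ at all times. By Lemma 5(i), they all equal $S_0$.

*Case $R_0=288$.* All complete solutions are again central at all times. A nonconstant one connects two distinct steady states, so none exists for $R\le R_{cr}$. For $R>R_{cr}$, an orbit cannot cross the value $B(S_0)=0$. It therefore fills one of the two intervals between $0$ and $B(S_\pm)$, and each interval carries at most one orbit. These are the two orbits leaving $S_0$.

*Case $R_0>288$.* By (5), each steady state lies in the ball about its limit. By Lemmas 3 and 4, $d_0(t_0)\ge\eta$ implies $\min(d_+,d_-)\le\eta$ on $[t_0+\tau,t_0+2\tau]$. On that interval $d_0\ge\eta$, so the implication can be iterated. The solution stays in one of the two outer balls for all $t\ge t_0+\tau$.

If such times $t_0$ extend to $-\infty$, the solution lies in an outer ball at all times. By Lemma 5(i) it is $S_+$ or $S_-$.

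Any other nonconstant complete solution is central up to some time, so it tends to $S_0$ backward. By strict monotonicity of $B$, it cannot remain central forever. It is therefore trapped in an outer ball, and by Lemma 5(i) its forward limit set is $S_+$ or $S_-$. Two such orbits that leave $S_0$ with the same sign of $B$ share a value of $B$ while central, so they coincide. There are thus exactly two, and they are mirror images.

This determines the attractor. Since an arc contains no two-dimensional manifold, $S_0$ has only one unstable eigenvalue.

Suppose a steady state $S$ is not Lyapunov stable. Take solutions starting ever closer to $S$, and shift time to their first exit from a small fixed ball. By compactness, they converge to a nonconstant complete solution that stays in the ball for $t\le0$. No such solution exists for $S_\pm$, or for $S_0$ when $R\le R_{cr}$. These states are therefore stable.

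Finally, the limit set of any solution is a closed invariant subset of the attractor. Either it is $\{S_0\}$, or it contains one of the stable states $S_\pm$. In the second case the solution converges to that state. ∎

## 7. Higher Ra

We now allow $R\to\infty$ as $\delta\to0$. All constants in this section are absolute.

**Theorem 5.** (a) *For all $Pr>0$ and $R\ge1$, every solution with $0\le T\le1$ satisfies*

$$Nu\le\frac R{96}\big(1+C\delta\sqrt R\big)^2+C.$$

(b) *Let $\beta=\delta^{1/2}+\delta\sqrt R$. There is $c>0$ such that, if $R^{-1}+\beta\le c$ and $\delta^{1/2}R\beta\le c\,Pr$, a steady state exists with*

$$U=\frac R{48}\big(1+O(R^{-1}+\beta)\big),\qquad Nu=\frac R{96}\big(1+O(R^{-1}+\beta)\big).$$

The largest Nusselt number is therefore $(1+o(1))\,Ra\,\delta^2/96$ for $\delta^{-2}\ll Ra\ll\delta^{-3}$ at fixed $Pr$. If $Pr\ge\delta^{-3/2}$, this range extends to $Ra\ll\delta^{-4}$.

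*Proof of (a).* Let $E$ be the upper time average of $\|u\|_a^2$. Taking $z=u$ in (2) gives $E\le CR^2$, and then (4) gives $Nu\le CR$.

Put $b=48^{-1/2}(1+C\delta\sqrt R)$. Since $|B(T)|\le1$, the energy balance and Lemma 1(a),(e) give $E\le Rb\sqrt E$. By Lemma 1(b), the right side of (4) equals

$$\frac U{|I|}\int_I(\bar T_+-\bar T_-)\,dy+O\big(1+\delta\|u\|\|\nabla T\|\big).\tag{10}$$

Hence $2Nu\le b\sqrt E+C\le Rb^2+C$.

*Proof of (b).* We apply Schauder's theorem on the closed convex set

$$\mathcal C=\{UW+v:\ R/96\le U\le R/24,\ \|v\|_a\le MR\beta\}.$$

The constant $M\ge1$ will be fixed below, and $c\le M^{-2}$. For $u\in\mathcal C$, let $T$ solve the steady equation (3). Then $0\le T\le1$, $\|u\|_a\le CR$ and, by (4), $\|\nabla T\|^2\le CR$. These constants do not depend on $M$.

We first show that the rising leg is almost uniformly hot. Let $Y=1-T$. Define a continuous $\zeta\ge0$ by $\zeta=\sigma(y)$ on the left leg, $\zeta=(1-\delta-x)/|I|$ on the lower arm, and $\zeta=0$ elsewhere.

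Test the equation for $Y$ with $\zeta\min(Y/\kappa,1)\in\mathcal H$. Drop the nonnegative term in $|\nabla Y|^2$ and let $\kappa\to0$. This gives

$$(\nabla Y-uY,\nabla\zeta)\le0.$$

On the lower arm $\bar Y=0$. Lemma 1(b) and $0\le Y\le1$ therefore give

$$U\int_I\bar Y_+\,dy\le2+C\delta\|u\|\|\nabla T\|\le2+C\delta R^{3/2}.$$

Rotating the cell by a half turn and replacing $T$ by $1-T$ gives the same bound for $U\int_I\bar T_-\,dy$. With (10), we obtain

$$B(T)=1+O(R^{-1}+\beta),\qquad\|\nabla T\|^2=U\big(1+O(R^{-1}+\beta)\big).\tag{11}$$

Now define $\hat u=\hat UW+\hat v\in\mathcal V$ by

$$a(\hat u,z)=R(T,z_2)-\epsilon(u\cdot\nabla u,z).$$

The field $W\cdot\nabla W$ is supported in the corners, so $\|W\cdot\nabla W\|\le C\delta^{-1/2}$. Using also $|W|+\delta|\nabla W|\le C$ and Lemma 1(c),

$$\epsilon|(u\cdot\nabla u,z)|\le\frac C{Pr}\Big(\delta^{3/2}R^2+\delta R\|v\|_a+\delta^{1/2}\|v\|_a^2\Big)\|z\|_a\le CM^2c\,R\beta\|z\|_a\le CR\beta\|z\|_a .$$

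Testing with $\hat u$ gives $\|\hat u\|_a\le CR$. Testing with $\hat v$ and using Lemma 1(d),(e) gives $\|\hat v\|_a\le CR\beta$. Fix $M$ to be at least this last constant. Testing with $W$ and using (11) gives

$$48\hat U=RB(T)+O(R\beta)=R\big(1+O(R^{-1}+\beta)\big).$$

For small $c$, the map $u\mapsto\hat u$ therefore sends $\mathcal C$ into itself. It is continuous from the $L^4$ topology to $\mathcal V$, and $\mathcal V$ embeds compactly in $L^4$. So it has a fixed point, which is the required steady state. The formula for $Nu$ follows from (11). ∎

## 8. Summary and conclusions

In a thin square loop, the full Boussinesq equations have a single bifurcation in any bounded range of $Ra\,\delta^2$ beyond 288. Above it, all solutions approach a one-dimensional attractor and converge to steady states. The exponents 0.45 and 0.9 describe the passage of $n(r)$ from $5r$ to $3r$. In the thin limit the exponents on either side of this passage are $1/2$ and 1, and the law $Nu\simeq Ra\,\delta^2/96$ is optimal among all solutions in the range of Theorem 5.

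The results have the following limits.

- The bound $\delta_0$ is not explicit. The agreement at $\delta=0.1$ and $0.05$ is a comparison with the limit formulas and is not guaranteed by the theorems.
- In case II, TY report the exponent 0.45 down to $r=0.01$. The limit law gives a mean of 0.47 on $0.01\le r\le1$, and its exponent is close to $1/2$ at the lower end.
- We do not treat the circular cell, claim that the cubic Landau equation is exact, or prove stability of the states in Theorem 5.

The crossover arises in laminar flow from the shape of the temperature profile in the legs. It therefore gives no support, by itself, to an anomalous exponent for the wind in turbulent Bénard convection.
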